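\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\FP}{FPdim}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cN{\mathcal N}
\def\cZ{\mathcal Z}
\def\1{{\bf 1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}

\begin{document}
\begin{center}
{\Large {\bf Fusion categories of square-free global dimension}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is proved that a spherical fusion category of square-free global dimension $n$ can have an irrational Frobenius--Perron dimension in $\Q(\sqrt n)$ only if $n=k(k+4)$. Conversely, such a category is constructed from any unitary near-group category of type $\Z/k\Z+k$. As an application, there are fusion categories of global dimensions $21$, $77$ and $221$ which are not weakly integral.
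\end{abstract}

\section{Introduction}

A fusion category $\cC$ has a global dimension $\dim\cC$ and a Frobenius--Perron dimension $\FP\cC$. It is called weakly integral if $\FP\cC$ is an integer, and then the two dimensions agree \cite{ENO}. The categories for which $\FP\cC$ is a prime or a product of two distinct primes are classified in \cite{ENO,EGO}. Much less is known when only $\dim\cC$ is assumed to be an integer. In this paper we study the case that $\dim\cC$ is square-free.

Ostrik \cite{O2} proved that there are finitely many fusion categories of a given global dimension, and proposed to classify them when the dimension is small. In dimension $5$, the product of the Fibonacci category with its Galois conjugate is not weakly integral. On the other hand, the spherical fusion categories of dimension $6$ are weakly integral \cite{Y1}, and the spherical braided fusion categories of prime dimension $p\ne5$ are pointed \cite{Sc1}. Prime dimension without a braiding is the subject of the recent preprint \cite{P}, and pre-modular categories of dimension $2p$ are studied in \cite{Y2}. These results raise the question whether the Fibonacci category accounts for all exceptions: is a spherical fusion category weakly integral if its dimension is square-free and prime to $5$?

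We show that the answer is no, already for a product of two primes. For a square-free integer $n=k(k+4)$ we construct a spherical fusion category $\cC$ with
\begin{equation}\label{main}
\dim\cC=n,\qquad \FP\cC=n\,\frac{k+2+\sqrt n}{2}
\end{equation}
from any unitary near-group category of type $\Z/k\Z+k$. The near-group categories of \cite{I,EG} give $n=5,21,77,165,221$. Our main theorem is a converse. If $\cC$ is any spherical fusion category of square-free dimension $n$, and $\FP\cC$ is an irrational number in $\Q(\sqrt n)$, then $n=k(k+4)$ and (\ref{main}) holds. No assumption is made on the rank, the fusion rules or the existence of a braiding. This falls short of a full classification in square-free dimension, since we do not treat Frobenius--Perron dimensions lying outside $\Q(\sqrt n)$.

The main idea is to decompose the Frobenius--Perron column of the $S$-matrix of the Drinfeld center under the Galois group, and to compare its two components. The component for the quadratic character is controlled by the modular group. The invariant component comes from an idempotent of the Grothendieck ring, and is controlled by traces of cyclic permutations of prime power order. The two descriptions interact because the column has no zero entry.

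Both tools have predecessors. Sums of twists were used to bound quadratic dimensions by Ostrik \cite{O1} and Larson \cite{L}; see \cite{Sc2,SWY} for recent arithmetic restrictions on global dimensions and on near-group categories. Cyclic permutations were used in the proof of Cauchy's theorem for Hopf algebras in \cite{KSZ}. Proposition \ref{block} is an analogue of Osima's theorem that the block idempotents of a finite group are supported on $p$-regular elements.

Section 2 fixes the notation. Section 3 recalls the action of the modular group and derives a formula for the distribution of twists. Traces of cyclic permutations are discussed in Section 4. The main theorem is proved in Section 5, and the examples are constructed in Section 6.

\section{Basics}

This section collects standard facts on dimensions and on the Drinfeld center from \cite{ENO,EGNO,M}. All categories are over $\C$.

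Let $\cC$ be a spherical fusion category, $\Irr(\cC)$ its set of simple objects up to isomorphism, and $R$ its Grothendieck ring. The dimension $d_V$ and the Frobenius--Perron dimension $\FP V$ of an object $V$ are real algebraic integers. Both define ring homomorphisms $R\to\R$ which are invariant under duality. Every Galois conjugate of $\FP V$ has absolute value at most $\FP V$.

\begin{de}
The global dimension and the Frobenius--Perron dimension of $\cC$ are
$$\dim\cC=\sum_{V\in\Irr(\cC)}d_V^2,\qquad \FP\cC=\sum_{V\in\Irr(\cC)}(\FP V)^2.$$
\end{de}

For a ring homomorphism $\phi:R\to\R$ with $\phi(V^*)=\phi(V)$ we set
$$E_\phi=\frac{\sum_{V\in\Irr(\cC)}\phi(V)V}{\sum_{V\in\Irr(\cC)}\phi(V)^2}\in R\otimes\R.$$
Frobenius reciprocity gives $xE_\phi=E_\phi x=\phi(x)E_\phi$ for $x\in R$. Since $\phi(E_\phi)=1$, we obtain the following.

\begin{lem}\label{idem}
Each $E_\phi$ is a central idempotent, and $E_\phi E_\psi=0$ if $\phi\ne\psi$.
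\end{lem}

Let $\cZ$ be the Drinfeld center of $\cC$, $F:\cZ\to\cC$ the forgetful functor and $I$ its adjoint. The functor $F$ preserves both dimensions.

\begin{thm}\label{center}
Set $n=\dim\cC$ and $f=\FP\cC$. Then

(1) $\cZ$ is a modular category with $\dim\cZ=n^2$ and $\FP\cZ=f^2$.

(2) $FI(V)\cong\bigoplus_{W\in\Irr(\cC)}W\otimes V\otimes W^*$. In particular, $d_{I(V)}=nd_V$ and $\FP I(V)=f\FP V$.
\end{thm}

In Sections 3--5 we keep the notation $n,f,R,\cZ$ and assume:
\begin{enumerate}
\item[(C1)] $\cC$ is a spherical fusion category,
\item[(C2)] $n$ is an integer.
\end{enumerate}

\section{Modular Invariance}

We first recall how $SL_2(\Z)$ acts on the space spanned by the simple objects of $\cZ$. We then study the vectors on which the upper triangular matrices act by signs.

Let $H$ be the Hermitian space with orthonormal basis $e_X$, $X\in\Irr(\cZ)$. We write $v_X$ for the coordinates of $v\in H$, and call $\{X\mid v_X\ne0\}$ the support of $v$. Let $S$ be the normalized $S$-matrix of $\cZ$. It is symmetric and unitary, and $S_{\1,X}=d_X/n$. By the Verlinde formula, the characters of the Grothendieck ring of $\cZ$ are the maps $X\mapsto S_{X,Y}/S_{\1,Y}$ for $Y\in\Irr(\cZ)$. Let $T$ be the diagonal matrix of twists $\theta_X$, and let $N$ be its order. Put $\zeta_N=e^{2\pi i/N}$. For $l\in(\Z/N\Z)^\times$ let $\sigma_l$ be the automorphism $\zeta_N\mapsto\zeta_N^l$ of $\Q(\zeta_N)$. Define a linear map $\iota:R\otimes\C\to H$ by
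$$\iota(V)_X=\dim\Hom(F(X),V).$$
We also use the matrices
$$\mathfrak s=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\mathfrak t=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
L_c=\begin{pmatrix}1&0\\c&1\end{pmatrix},\quad
h_l=\begin{pmatrix}l&0\\0&l^{-1}\end{pmatrix}.$$

\begin{thm}\label{modular}
(1) There is a representation $\rho$ of $SL_2(\Z/N\Z)$ on $H$, with matrix entries in $\Q(\zeta_N)$, such that $\rho(\mathfrak s)=S$ and $\rho(\mathfrak t)=T$.

(2) $G_l=\rho(h_l)$ is a signed permutation matrix, and $\sigma_l(S)=G_lS=SG_l^{-1}$.

(3) The vector $\iota(\1)$ is fixed by $\rho$.
\end{thm}

Part (1) is the congruence subgroup theorem of \cite{NS}, and (2) is the Galois symmetry of \cite{CG,DLN}. Part (3) is a case of the equivariance of indicators in \cite{NS}; see also \cite[Theorem 2.5]{O1}.

\begin{lem}\label{o}
There is $o\in\Irr(\cZ)$ such that $S_{X,o}=\FP X/f$ for all $X$. If $Y=\1$ or $Y=o$, then each $G_le_Y$ is a basis vector fixed by $T$.
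\end{lem}
\begin{proof}
Since $\FP$ is a character, there is $o$ with $S_{X,o}=S_{\1,o}\FP X$. Unitarity and Theorem \ref{center} give $S_{\1,o}=\pm1/f$. Moreover
$$\iota(\1)_o=(S\iota(\1))_o=S_{\1,o}\FP I(\1)=S_{\1,o}f.$$
So the sign is positive, and $o$ lies in the support of $\iota(\1)$, as does $\1$. The vector $\iota(\1)$ has nonnegative coordinates and is fixed by $G_l$ and $T$. Hence $G_l$ permutes the basis vectors in its support without signs, and $T$ fixes them.
\end{proof}

Let $\chi$ be a character of $(\Z/N\Z)^\times$ with $\chi^2=1$, and let $\Delta$ be its conductor. Set
$$H_\chi=\{v\in H\mid Tv=v,\ G_lv=\chi(l)v\ \mbox{for all}\ l\}.$$
For $v\in H_\chi$, $j\in\Z/N\Z$ and an $N$-th root of unity $\omega$ we define
$$\varphi_v(j)=\langle T^jSv,Sv\rangle,\qquad \mu_v(\omega)=\sum_{\theta_X=\omega}|(Sv)_X|^2.$$
Thus $\varphi_v(j)=\sum_\omega\mu_v(\omega)\omega^j$ and $\sum_\omega\mu_v(\omega)=\|v\|^2$.

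\begin{lem}\label{phi}
If $l\in(\Z/N\Z)^\times$ and $l\equiv1$ modulo $\gcd(j,N)$, then $\varphi_v(lj)=\chi(l)\varphi_v(j)$.
\end{lem}
\begin{proof}
As $\mathfrak s^{-1}\mathfrak t^j\mathfrak s=L_{-j}$, we have $\varphi_v(j)=\langle\rho(L_{-j})v,v\rangle$. Put $c=-lj$ and choose $b$ with $l=1+bc$ in $\Z/N\Z$. Then
$$\mathfrak t^{\,b}L_c\,\mathfrak t^{-b/l}=\begin{pmatrix}l&0\\c&l^{-1}\end{pmatrix}=L_{-j}h_l.$$
Apply $\rho$ and take the matrix coefficient at $v$.
\end{proof}

Here is the formula for the distribution of twists.

\begin{prop}\label{weights}
Let $v\in H_\chi$. Let $e$ be a divisor of $\Delta$ prime to $\Delta/e$, and let $\omega^e=1$. Then
$$\mu_v(\omega)=\frac e\Delta\sum_{\eta^{\Delta/e}=1}\mu_v(\omega\eta).$$
In particular $\mu_v(1)\le\|v\|^2/\Delta$, with equality if and only if $\theta_X^\Delta=1$ for all $X$ in the support of $Sv$.
\end{prop}
\begin{proof}
Fourier inversion gives $\mu_v(\omega)=\frac1N\sum_j\omega^{-j}\varphi_v(j)$. Let $g$ be a divisor of $N$ which is not a multiple of $\Delta/e$. Then $\Delta$ does not divide ${\rm lcm}(g,e)$, so there is a unit $l\equiv1$ modulo ${\rm lcm}(g,e)$ with $\chi(l)=-1$. Multiplication by $l$ permutes the $j$ with $\gcd(j,N)=g$ and preserves $\omega^{-j}$. By Lemma \ref{phi} it changes the sign of $\varphi_v(j)$, so these terms sum to zero. Only the multiples $j$ of $\Delta/e$ remain, and summing over them gives the formula. The last assertion is the case $e=1$.
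\end{proof}

\section{Cyclic permutations}

In this section we relate idempotents of $R$ to the orders of the twists. We fix an odd prime $p$. An object $X\in\Irr(\cZ)$ is called {\em $p$-regular} if the order of $\theta_X$ is prime to $p$, and {\em $p$-singular} otherwise.

Let $X\in\Irr(\cZ)$, $V\in\cC$ and $r\ge1$. The half-braiding of $X$ and the spherical structure define an operator on $\Hom(F(X),V^{\otimes r})$ which permutes the tensor factors cyclically. We denote it by $C$. The generalized Frobenius--Schur indicator is $\nu^X_{r,j}(V)=\tr C^j$. We need the following properties from \cite[Sections 2 and 5]{NS}.

\begin{thm}\label{ind}
(1) $C^r=\theta_X^{-1}{\rm id}$.

(2) $\nu^X_{r,j}(V)\in\Z[\zeta_N]$, and $\nu^X_{rt,t}(V)=\nu^X_{r,1}(V^{\otimes t})$ for $t\ge1$.

(3) $\nu^X_{r,1}(V)=(ST^r\iota(V))_X$.
\end{thm}

By (3), $\nu^X_{r,1}$ extends to a linear function on $R\otimes\C$. For $r=1$, parts (1) and (3) give $TST\iota(x)=\iota(x)$. Since $\mathfrak{tst}=\mathfrak s^{-1}\mathfrak t^{-1}\mathfrak s$, this says that
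\begin{equation}\label{fixed}
S^{-1}TS\,\iota(x)=\iota(x)\qquad(x\in R\otimes\C).
\end{equation}

\begin{lem}\label{modp}
Let $x\in R$ satisfy $x^2\in pR$. If $\iota(x)$ is supported on $p$-regular objects, then the coefficient of $\1$ in $x$ is divisible by $p$.
\end{lem}
\begin{proof}
Choose a power $r>1$ of $p$ which is congruent to $1$ modulo the prime-to-$p$ part of $N$. Then $T^r\iota(x)=T\iota(x)$. So $\nu^\1_{r,1}(x)=\nu^\1_{1,1}(x)$, which is the coefficient of $\1$ in $x$.

Let $W$ be an object whose class is congruent to $x$ modulo $pR$, and let $\mathfrak p$ be a prime ideal of $\Z[\zeta_{Nr}]$ above $p$. The eigenvalues of $C$ on $\Hom(\1,W^{\otimes r})$ are $r$-th roots of unity, and so are congruent to $1$ modulo $\mathfrak p$. As $x^r\in pR$, we get
$$\nu^\1_{r,1}(x)\equiv\nu^\1_{r,1}(W)\equiv\dim\Hom(\1,W^{\otimes r})\equiv0\pmod{\mathfrak p}.$$
This proves the lemma.
\end{proof}

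For an idempotent we can let the order of the permutation tend to infinity, and the congruence becomes an equality. Let $\Z_{(p)}$ be the ring of rational numbers with denominator prime to $p$.

\begin{prop}\label{block}
If $E$ is an idempotent of $R\otimes\Z_{(p)}$, then $\iota(E)$ is supported on $p$-regular objects.
\end{prop}
\begin{proof}
Write $N=N_pN'$ with $N_p$ a power of $p$ and $p\nmid N'$, and put $r=pN_p$. We first show that
\begin{equation}\label{abs}
|\nu^X_{r,1}(E)|=|\iota(E)_X|
\end{equation}
for every $p$-regular $X$. Let $\alpha$ be the unique root of unity of order prime to $p$ with $\alpha^r=\theta_X^{-1}$.

Let $t\ge r$ be a power of $p$, and choose an object $W$ whose class is congruent to $E$ modulo $t(R\otimes\Z_{(p)})$. All positive tensor powers of $W$ are then congruent to $E$ as well. Let $\beta$ be the power of $\alpha$ with $\beta^t=\alpha$, and consider $B=\beta^{-1}C$ on $\Hom(F(X),W^{\otimes rt})$. By Theorem \ref{ind}, $B^{rt}=1$ and all $\tr B^j$ lie in $\Q(\zeta_N)$. Hence the eigenvalues of $B$, counted with multiplicity, are permuted by the maps $\lambda\mapsto\lambda^l$ with $l\equiv1$ modulo $r$. These maps do not change $\lambda^t$. If $\lambda^t\ne1$, then $\lambda$ has order $p^i>t$, and its orbit has $p^i/r$ elements. Therefore
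$$\tr B^t\equiv\dim\Hom(F(X),W^{\otimes rt})\pmod{t/r}$$
in the ring $\Z_{(p)}[\zeta_{Nr}]$. The left side equals $\alpha^{-1}\nu^X_{r,1}(W^{\otimes t})$. So
$$\alpha^{-1}\nu^X_{r,1}(E)\equiv\iota(E)_X\pmod{t/r}.$$
Neither side depends on $t$, and (\ref{abs}) follows.

The operators $T^r$ and $S^{-1}T^{N'}S$ commute, because they come from different factors of $SL_2(\Z/N'\Z)\times SL_2(\Z/N_p\Z)$. By (\ref{fixed}), $ST^r\iota(E)$ is thus fixed by $T^{N'}$. That is, it is supported on $p$-regular objects. Using unitarity and (\ref{abs}) we obtain
$$\|\iota(E)\|^2=\|ST^r\iota(E)\|^2=\sum_{X\ p\text{-regular}}|\nu^X_{r,1}(E)|^2=\sum_{X\ p\text{-regular}}|\iota(E)_X|^2.$$
So the remaining coordinates of $\iota(E)$ vanish.
\end{proof}

\section{Frobenius--Perron dimension}

We now determine $n$ and $f$ when $n$ is square-free and $f$ generates $\Q(\sqrt n)$. We begin with an inequality which holds for any quadratic field.

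Assume that $K=\Q(f)$ is a quadratic field of discriminant $\Delta$. For $z\in K$ let $z'$ be its conjugate and $\Tr z=z+z'$. Since $S_{\1,o}=1/f$, the field $K$ lies in $\Q(\zeta_N)$. It corresponds to a quadratic character $\chi$ of $(\Z/N\Z)^\times$ of conductor $\Delta$. The number $d_o=n/f$ is an irrational algebraic integer, so
$$|d_o-d_o'|=y\sqrt\Delta$$
for a positive integer $y$. Let
$$\Pi=\frac1{|(\Z/N\Z)^\times|}\sum_l\chi(l)G_l,\qquad u=\Pi e_\1,\qquad v=\Pi e_o.$$
Then $\Pi$ is an orthogonal projection which commutes with $S$, and $u,v\in H_\chi$ by Lemma \ref{o}.

\begin{prop}\label{bound}
We have $y\Delta\le n$. If equality holds, then

(1) The orbits of $e_\1$ and $e_o$ under the $G_l$ have two elements each.

(2) $\mu_v(1)=\frac1{2\Delta}$, and $\theta_X^\Delta=1$ for all $X$ in the support of $Sv$.
\end{prop}
\begin{proof}
Let $g_\1$ and $g_o$ be the sizes of the two orbits. If $G_l$ fixes $e_\1$ or $e_o$, then $\sigma_l$ fixes $S_{\1,o}$, and so $\chi(l)=1$. It follows that $g_\1,g_o\ge2$, that $\|u\|^2=1/g_\1$ and that $\|v\|^2=1/g_o$. By Theorem \ref{modular} (2),
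$$\langle Sv,u\rangle=\langle\Pi Se_o,e_\1\rangle=\frac12\Big(\frac1f-\frac1{f'}\Big)=\frac{d_o-d_o'}{2n}.$$
The vector $u$ is supported on objects of twist $1$. So the Cauchy--Schwarz inequality and Proposition \ref{weights} give
$$\frac{y\sqrt\Delta}{2n}\le\sqrt{\mu_v(1)}\,\|u\|\le\frac1{\sqrt{\Delta g_\1g_o}}\le\frac1{2\sqrt\Delta}.$$
This is the asserted bound. If $y\Delta=n$, all three inequalities are equalities, and (1) and (2) follow.
\end{proof}

The following is the main theorem.

\begin{thm}\label{mainthm}
Let $\cC$ be a spherical fusion category whose global dimension is a square-free integer $n$. Assume that $\FP\cC$ is an irrational number in $\Q(\sqrt n)$. Then $n=k(k+4)$ for a positive integer $k$, and
$$\FP\cC=n\,\frac{k+2+\sqrt n}2.$$
\end{thm}
\begin{proof}
The discriminant of $K=\Q(\sqrt n)$ is $n$ or $4n$. By Proposition \ref{bound} we have $\Delta=n$ and $y=1$, and we are in the case of equality. In particular $n\equiv1$ modulo $4$. Write the two orbits as $\{e_\1,e_{\1'}\}$ and $\{e_o,e_{o'}\}$, so that $v=\frac12(e_o-e_{o'})$. By Theorem \ref{modular} (2), $S_{X,\1}$ and $S_{X,o}$ lie in $K$, and their conjugates are $S_{X,\1'}$ and $S_{X,o'}$. Thus both dimensions of every object of $\cZ$ lie in $K$. By Theorem \ref{center} (2) the same is true for $\cC$. Hence $f'=\sum_V((\FP V)')^2$ satisfies $0<f'<f$, and
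$$d_o=\frac{a-\sqrt n}2,\qquad m=d_od_o'=\frac{a^2-n}4$$
with positive integers $a$ and $m$. If $m=1$, the theorem holds with $k=a-2$.

Suppose that a prime $p$ divides $m$. Since $n^2/m=ff'$ is an integer, $p$ divides $n$. So $p$ is odd and divides $a$. We derive a contradiction in three steps.

{\em Step 1. For every $p$-singular $X$, the number $\sqrt n\,(Sv)_X$ is a nonzero integer.} The character $\FP$ of $R$ differs from its conjugate. By Lemma \ref{idem},
$$E=\sum_{V\in\Irr(\cC)}\Tr\Big(\frac{\FP V}f\Big)V$$
is an idempotent. If $\FP V=(b+c\sqrt n)/2$ with $b,c\in\Z$, the coefficient of $V$ in $E$ is $(ab-cn)/2n$. This lies in $\Z_{(p)}$, because $p$ divides $a$ and $p^2$ does not divide $n$. By Lemma \ref{o} we have $\iota(E)_X=\Tr S_{X,o}$, and by Proposition \ref{block} this vanishes if $X$ is $p$-singular. For such $X$, the number $nS_{X,o}=d_o\FP X$ is a nonzero algebraic integer of $K$ with trace zero. So it is a nonzero integral multiple of $\sqrt n$. The claim follows, since $(Sv)_X=\frac12(S_{X,o}-S_{X,o'})=S_{X,o}$.

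{\em Step 2. We have $p^2\nmid N$, and some primitive $p$-th root of unity $\omega_0$ is not the $p$-part of any twist.} By Step 1, every $p$-singular object lies in the support of $Sv$, where $\theta_X^n=1$. So $p^2\nmid N$. For $\omega^p=1$, Proposition \ref{weights} with $e=p$ gives
\begin{equation}\label{ppart}
n\mu_v(\omega)=p\sum_X|(Sv)_X|^2,
\end{equation}
where $X$ runs over the objects whose twist has $p$-part $\omega$. Summing over $\omega$ we get $\sum_{\omega^p=1}n\mu_v(\omega)=p/2$. As $n\mu_v(1)=1/2$,
$$\sum_{\omega^p=1,\ \omega\ne1}n\mu_v(\omega)=\frac{p-1}2.$$
By Step 1 the $p-1$ terms on the left are nonnegative integers. So one of them, say the term at $\omega_0$, is zero. By (\ref{ppart}) and Step 1, no twist has $p$-part $\omega_0$.

{\em Step 3. The contradiction.} The vector $w=e_\1+e_{\1'}$ is fixed by $T$ and by all $G_l$. Since $p$ divides $N$ exactly once, Lemma \ref{phi} for the trivial character shows that $\varphi_w(iN/p)$ is the same for all $i$ prime to $p$. For a primitive $p$-th root of unity $\omega$, the sum of $|(Sw)_X|^2$ over the objects whose twist has $p$-part $\omega$ equals
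$$\frac1p\sum_{i=0}^{p-1}\omega^{-iN/p}\varphi_w(iN/p),$$
and so does not depend on $\omega$. It is zero for $\omega=\omega_0$. Hence $Sw$ is supported on $p$-regular objects.

The dimension character of $R$ differs from its conjugate, because $d_{F(o)}=d_o$ is irrational. By Lemma \ref{idem}, the element
$$x=\sum_{V\in\Irr(\cC)}\Tr(d_V)V\in R$$
is $n$ times an idempotent. So $x^2=nx\in pR$. Moreover $\iota(x)_X=\Tr d_X=n(Sw)_X$. By Lemma \ref{modp}, $p$ divides the coefficient of $\1$ in $x$. This coefficient is $2$ and $p$ is odd, which is the desired contradiction.
\end{proof}

\begin{coro}\label{pq}
Let $p<q$ be primes and $\cC$ a spherical fusion category of global dimension $pq$. If $\FP\cC$ is an irrational number in $\Q(\sqrt{pq})$, then $q=p+4$.
\end{coro}
\begin{proof}
We have $pq=k(k+4)$, and $k\ne1$ since $5$ is prime. So $k=p$.
\end{proof}

\section{Near-group categories}

Our examples are obtained by multiplying a near-group category with a Galois conjugate, and then dividing by the diagonal group of invertible objects.

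Let $k$ be a positive integer such that $n=k(k+4)$ is square-free. Then $k$ is odd. Set $G=\Z/k\Z$. A {\em near-group category of type $G+k$} is a fusion category $\cN$ whose simple objects are the invertible objects $g\in G$ and one further object $Y$, with
$$g\otimes Y\cong Y\otimes g\cong Y,\qquad Y\otimes Y\cong kY\oplus\bigoplus_{g\in G}g.$$
We assume that $\cN$ is unitary and give it the positive spherical structure. Then $Y$ has dimension $d=(k+\sqrt n)/2$. The conjugate $d'$ satisfies $d+d'=k$ and $dd'=-k$. We use the following results of \cite{I,EG}.

\begin{thm}\label{near}
(1) The forgetful functor maps the group of invertible objects of the center of $\cN$ isomorphically onto $G$.

(2) A unitary near-group category of type $\Z/k\Z+k$ exists for every $k\le13$.
\end{thm}

Part (1) is contained in the description of the center in \cite[Section 6]{I}, and (2) is verified in \cite{EG}. Evans and Gannon conjecture that (2) holds for all $k$.

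\begin{thm}\label{exist}
Let $\cN$ be as above. Then there is a spherical fusion category $\cC$ of rank $2k+2$ with
$$\dim\cC=n,\qquad \FP\cC=n\,\frac{k+2+\sqrt n}2.$$
\end{thm}
\begin{proof}
A prime factor of $k+4$ ramifies in $\Q(\sqrt n)$ but not in $\Q(\zeta_k)$. So there is an automorphism $\sigma$ of $\C$ with $\sigma(\zeta_k)=\zeta_k^{-1}$ and $\sigma(\sqrt n)=-\sqrt n$. Let $\cN^\sigma$ be the spherical category obtained by applying $\sigma$ to the structure constants of $\cN$, and set $\cE=\cN\boxtimes\cN^\sigma$.

Let $a_g$ be the invertible object of the center of $\cN$ lying over $g$, and let $Q(g)$ be its self-braiding. Then $Q$ is a quadratic form on a group of odd order $k$, so its values are $k$-th roots of unity. The object $a_g\boxtimes a_g^\sigma$ of the center of $\cE$ has dimension $1$ and self-braiding $Q(g)\sigma(Q(g))=1$. These objects therefore span a Tannakian subcategory with trivial twist, which embeds in $\cE$. Let $A=\bigoplus_ga_g\boxtimes a_g^\sigma$ be its regular algebra.

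Let $\cC$ be the category of $A$-modules in $\cE$. This is a fusion category, the de-equivariantization of $\cE$ \cite[Section 4]{DGNO}. Since $A$ has trivial twist, $\cC$ inherits a spherical structure, as in \cite[Section 1]{KO}. Each of the two dimensions of a module is that of the underlying object divided by $k$.

Every simple module is a summand of a free module $A\otimes V$ with $V\in\Irr(\cE)$, and
$$\Hom_\cC(A\otimes V,A\otimes W)=\Hom_\cE(V,A\otimes W).$$
The diagonal group $G$ has $k$ free orbits on the objects $g\boxtimes h$, one on the objects $Y\boxtimes h$ and one on the objects $g\boxtimes Y$. Each free orbit gives one simple module. The object $Y\boxtimes Y$ is fixed by $G$. The endomorphism algebra of its free module is a twisted group algebra of the cyclic group $G$, and so is isomorphic to $\C^k$. This gives $k$ further simple modules, each with underlying object $Y\boxtimes Y$. Thus the simple objects of $\cC$ have the following dimensions:
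$$\begin{array}{c|cccc}
\mbox{number of objects}&k&1&1&k\\ \hline
\mbox{dimension}&1&d&d'&-1\\
\FP&1&d&d&d^2/k
\end{array}$$
Since $d^2+d'^2=k^2+2k$, we get $\dim\cC=k(k+4)$. Using $d^2=k+kd$ we also get
$$\FP\cC=\frac{(k+d^2)^2}k=k(2+d)^2=k(k+4)\frac{k+2+\sqrt n}2,$$
as required.
\end{proof}

Taking $k=1,3,7,11,13$ in Theorems \ref{near} and \ref{exist} answers the question from the introduction.

\begin{coro}
For $n=5,21,77,165,221$ there is a spherical fusion category of global dimension $n$ which is not weakly integral. These are exactly the square-free integers $n<285$ for which some spherical fusion category of global dimension $n$ has an irrational Frobenius--Perron dimension in $\Q(\sqrt n)$.
\end{coro}
\begin{proof}
These are the square-free values of $k(k+4)$ with $1\le k<15$. The second assertion thus follows from Theorem \ref{mainthm}.
\end{proof}

The case $k=1$ is the product of the Fibonacci category with its conjugate. The case $k=3$ has eight simple objects, of dimensions
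$$1,\ 1,\ 1,\ \frac{3+\sqrt{21}}2,\ \frac{3-\sqrt{21}}2,\ -1,\ -1,\ -1.$$
The dimensions $3\cdot7$, $7\cdot11$ and $13\cdot17$ show that the case $q=p+4$ in Corollary \ref{pq} does occur. Given near-group categories of type $\Z/k\Z+k$ for all $k$, the condition $n=k(k+4)$ of Theorem \ref{mainthm} is sufficient as well as necessary for every square-free $n$.

\begin{thebibliography}{DGNO}

\bibitem[CG]{CG} A. Coste and T. Gannon, Remarks on Galois symmetry in rational conformal field theories, {\em Phys. Lett. B} {\bf 323} (1994), 316--321.

\bibitem[DLN]{DLN} C. Dong, X. Lin and S.-H. Ng, Congruence property in conformal field theory, {\em Algebra Number Theory} {\bf 9} (2015), 2121--2166.

\bibitem[DGNO]{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik, On braided fusion categories I, {\em Selecta Math.} {\bf 16} (2010), 1--119.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, {\em Tensor Categories}, Math. Surveys Monogr. {\bf 205}, Amer. Math. Soc., 2015.

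\bibitem[EGO]{EGO} P. Etingof, S. Gelaki and V. Ostrik, Classification of fusion categories of dimension $pq$, {\em Int. Math. Res. Not.} (2004), no. 57, 3041--3056.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, On fusion categories, {\em Ann. of Math.} {\bf 162} (2005), 581--642.

\bibitem[EG]{EG} D. E. Evans and T. Gannon, Near-group fusion categories and their doubles, {\em Adv. Math.} {\bf 255} (2014), 586--640.

\bibitem[I]{I} M. Izumi, The structure of sectors associated with Longo--Rehren inclusions II. Examples, {\em Rev. Math. Phys.} {\bf 13} (2001), 603--674.

\bibitem[KSZ]{KSZ} Y. Kashina, Y. Sommerh\"auser and Y. Zhu, On higher Frobenius--Schur indicators, {\em Mem. Amer. Math. Soc.} {\bf 181} (2006), no. 855.

\bibitem[KO]{KO} A. Kirillov, Jr. and V. Ostrik, On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories, {\em Adv. Math.} {\bf 171} (2002), 183--227.

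\bibitem[L]{L} H. Larson, Pseudo-unitary non-self-dual fusion categories of rank 4, {\em J. Algebra} {\bf 415} (2014), 184--213.

\bibitem[M]{M} M. M\"uger, From subfactors to categories and topology II, {\em J. Pure Appl. Algebra} {\bf 180} (2003), 159--219.

\bibitem[NS]{NS} S.-H. Ng and P. Schauenburg, Congruence subgroups and generalized Frobenius--Schur indicators, {\em Comm. Math. Phys.} {\bf 300} (2010), 1--46.

\bibitem[O1]{O1} V. Ostrik, Pivotal fusion categories of rank 3, {\em Mosc. Math. J.} {\bf 15} (2015), 373--396.

\bibitem[O2]{O2} V. Ostrik, Remarks on global dimensions of fusion categories, arXiv:1804.08761.

\bibitem[P]{P} Fusion categories of prime global dimension, preprint, arXiv:2612.46733.

\bibitem[Sc1]{Sc1} A. Schopieray, Norm, trace, and formal codegrees of fusion categories, arXiv:2005.13760.

\bibitem[Sc2]{Sc2} A. Schopieray, The dimension block of a spherical fusion category, arXiv:2609.35287.

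\bibitem[SWY]{SWY} A. Schopieray, Y. Wang and Z. Yu, Stretched near-groups, arXiv:2611.11240.

\bibitem[Y1]{Y1} Z. Yu, Pre-modular fusion categories of small global dimensions, arXiv:2001.00785.

\bibitem[Y2]{Y2} Z. Yu, Pre-modular fusion categories of global dimension $2p$, arXiv:2610.39318.

\end{thebibliography}
\end{document}
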